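\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\al}{\mathfrak{a}}

\begin{document}
\title{B\"acklund transformations and the consistency of lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the quadrilateral lattice equations connected by a multi-affine B\"acklund transformation (BT) are multidimensionally consistent. Consistency turns out to be automatic outside four explicit families of BTs, and within each family it is decided by an exact criterion. As a consequence we prove Atkinson's conjecture that an equation which emerges from an auto-BT is multidimensionally consistent. No B\"acklund parameter, reflection symmetry or tetrahedron property is assumed.
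\end{abstract}

\section{Introduction}
A multidimensionally consistent lattice equation \cite{nw,bs} supplies its own B\"acklund transformation (BT). Atkinson \cite{atk} found further BTs for equations in the list of Adler, Bobenko and Suris (ABS) \cite{abs1}, and also considered the converse question. He exhibited a BT between two distinct equations which are not multidimensionally consistent, and conjectured that this cannot happen for an auto-BT.

A BT and the two equations it connects occupy the six faces of a cube. Such cubes have been classified under a non-degeneracy assumption \cite{abs2} and under the tetrahedron assumption \cite{boll}, and rotating the cube gives an auto-BT for each equation of an auto-BT \cite{wkz}. The conjecture concerns a different cube, which carries three copies of the lattice equation and whose existence is the point at issue. Hietarinta and Viallet \cite{hv} showed by examples that BTs, Lax pairs and consistency are not equivalent notions. Closest to our subject is the work of Zhang and Zhang \cite{zz}, who found the consistent cases among BTs of the special form $h(u,\widetilde u)=v\widetilde v$ with $h$ affine in each variable.

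In this article the question is settled for all multi-affine BTs of the form considered in \cite{atk}. The results are stated in section \ref{s:res} and proved in sections \ref{s:lax}--\ref{s:auto}. As for Yang--Baxter maps (cf.\ \cite{kp}), we try to deduce consistency from unique factorisation of a product of three Lax matrices. Here there is no spectral parameter and uniqueness can fail, so the main task is to find where it does.

\section{The exceptional transformations}\label{s:res}
Fields take values in the complex projective line $\PP^1$. Subscripts $1,2,3$ denote shifts in lattice directions with parameters $p,q,r$. A polynomial in four variables is called {\it proper} if it is irreducible and has degree one in each. Fixing two of its variables generically leaves a non-degenerate M\"obius relation between the other two.

The lattice parameters range over a connected complex manifold of any dimension. Let $f_p$, $\Q_{pq}$ and $\Q^*_{pq}$ be polynomials whose coefficients are holomorphic in the parameters, and which are proper for generic parameters. Consider on one quadrilateral the system
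\begin{equation}\label{bt}
\begin{aligned}
f_p(u,u_1,v,v_1)&=0, &\quad f_p(u_2,u_{12},v_2,v_{12})&=0,\\
f_q(u,u_2,v,v_2)&=0, & f_q(u_1,u_{12},v_1,v_{12})&=0,
\end{aligned}
\end{equation}
and the equations
\begin{equation}\label{eqs}
\Q_{pq}(u,u_1,u_2,u_{12})=0,\qquad \Q^*_{pq}(v,v_1,v_2,v_{12})=0 .
\end{equation}
As usual, exchanging the two directions together with their parameters leaves each equation (\ref{eqs}) unchanged. We call (\ref{bt}) a BT between the equations (\ref{eqs}) if the following hold for generic $p,q$.
\begin{itemize}
\item[(A)] For a generic solution of $\Q_{pq}=0$ and generic $v$, the system (\ref{bt}) can be solved for $v_1,v_2,v_{12}$, and the result satisfies $\Q^*_{pq}=0$.
\item[(B)] The system cannot be solved for generic unconstrained $u,u_1,u_2,u_{12},v$.
\end{itemize}
Condition (B) says that there is a compatibility constraint. The constraint may have factors besides $\Q_{pq}$, as it does for some of the BTs in \cite{atk}. We say that $\Q$ is {\it consistent} if, for generic $p,q,r$ and $u,u_1,u_2,u_3$, the three values it gives for $u_{123}$ agree.

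\begin{theorem}\label{t1}
The equations connected by a BT are both consistent, unless $f_p$ is an entry of table \ref{tab} up to constant M\"obius transformations of $u$ and of $v$ and the interchange $u\leftrightarrow v$. For an entry of the table, both equations are consistent if the stated condition holds, and neither is otherwise.
\end{theorem}

\begin{theorem}[Atkinson's conjecture]\label{t2}
If a BT connects an equation to itself, then that equation is consistent.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{c|c|l}
 & B\"acklund transformation & Condition for consistency\\ \hline
E1 & $\alpha u+\alpha' u_1+\beta v+\beta' v_1+\gamma=0$ & $\alpha+\alpha',\ \beta+\beta',\ \gamma$ dependent\\[3pt]
E2 & $v_1=\mu v+a\,uu_1+b$ & $1-\mu,\ b$ dependent, or\\
 & & $\mu=-1$ and $1,\ a^2,\ b$ dependent\\[3pt]
E3 & $vv_1=a\,uu_1+b$ & $1,\ a^2,\ b^2$ dependent\\[3pt]
E4 & $v_1=a\,v\,(uu_1-1)$ & never consistent
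\end{tabular}
\caption{{\it The only BTs which can connect inconsistent equations. All coefficients are functions of the lattice parameter, and `dependent' means that the functions listed are linearly dependent over $\mathbb{C}$.}}\label{tab}
\end{table}

As an illustration take the last entry. Eliminating $v$ gives $(uu_1-1)(u_1u_{12}-1)=(uu_2-1)(u_2u_{12}-1)$, which has the factor $u_1-u_2$. The other factor and its counterpart in $v$ are
\begin{equation}\label{hirota}
u+u_{12}=uu_{12}(u_1+u_2),\qquad v_{12}\Big(v+\frac{v_1}{a_p}+\frac{v_2}{a_q}\Big)+v_1v_2=0 .
\end{equation}
After an inversion and an alternating change of sign, the first is Hirota's KdV equation \cite{hir}. It is not consistent: one face gives $1/u_{123}=u_{12}+u_{13}-1/u_1$, which has a pole along $u_1=0$, while another gives $u_{12}+u_{23}-1/u_2$, which does not.

The example in \cite{atk} is E2 with $\mu=-1$. The families E2 and E3, with their consistent cases, appear in \cite{zz}. What is new in theorem \ref{t1} is that the table is complete.

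We shall use the known consistency of the following equations from \cite{abs1}:
\begin{equation*}
\begin{aligned}
Q3^0&:& &(p-\tfrac1p)(uu_1+u_2u_{12})-(q-\tfrac1q)(uu_2+u_1u_{12})=(\tfrac pq-\tfrac qp)(u_1u_2+uu_{12}),\\
Q1^\delta&:& &p(u-u_2)(u_1-u_{12})-q(u-u_1)(u_2-u_{12})=\delta^2pq(q-p),\\
H3^\delta&:& &p(uu_1+u_2u_{12})-q(uu_2+u_1u_{12})=\delta(q^2-p^2),\\
H2&:& &(u-u_{12})(u_1-u_2)=(p-q)(u+u_1+u_2+u_{12}+p+q),\\
H1&:& &(u-u_{12})(u_1-u_2)=p-q,
\end{aligned}
\end{equation*}
and of $A2$, which is $Q3^0$ with $u_1,u_2$ inverted. We also need the consistency of Hietarinta's equation \cite{hie},
\begin{equation}\label{hiet}
D_q(u)N_p(u_1)D_p(u_2)N_q(u_{12})=D_p(u)N_q(u_2)D_q(u_1)N_p(u_{12}),
\end{equation}
where $D_p,N_p$ are arbitrary affine functions, and of the elementary equations
\begin{equation}\label{elem}
u+u_{12}=u_1+u_2,\qquad uu_{12}=k\,u_1u_2,\qquad uu_1u_2u_{12}=k
\end{equation}
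with constant $k$. Consistency survives specialisation of the parameters as long as the equations stay proper. It also survives a {\it gauge transformation} $u(n)\to g_p^{n_1}g_q^{n_2}g_r^{n_3}u(n)$, where $g_p,g_q,g_r$ are commuting M\"obius symmetries of the equation.

\section{Lax matrices along lattice paths}\label{s:lax}
Parameters are generic unless stated otherwise. Because the parameter space is connected, an algebraic alternative concerning the coefficients is decided in the same way for all generic parameters, and so for all orderings of a generic triple.

The definition of a BT is symmetric in $u$ and $v$. Indeed, both $(u,v,u_1,u_2)$ and $(u,v,v_1,v_2)$ are birational coordinates on the solutions described in (A). If (B) failed, the same would hold with $u_{12}$ and $v_{12}$ adjoined. Also, $\Q$ is consistent if and only if $\Q^*$ is \cite{atk}, since by (A) a generic solution on the cube extends to a solution for both fields.

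\subsection{The hexagon}
Write $f_p(x,x',y,y')=0$ as a M\"obius transformation $y'=L_p(x,x')\,y$. The $2\times2$ matrix $L_p$ is affine in each argument. Because $f_p$ is proper, $L_p$ is generically invertible, depends projectively on both arguments, and vanishes at only finitely many points. Put
\[
W_{pq}(x)=L_q(x,x_2)L_p(x_0,x).
\]
For fixed $x_0,x_2$, the equation $\Q_{pq}(x_0,x,\bar x,x_2)=0$ defines a M\"obius map $x\mapsto\bar x$, which we call the {\it flip}. Condition (A) gives
\begin{equation}\label{zc}
W_{pq}(x)\propto W_{qp}(\bar x).
\end{equation}
By (B) this does not hold for independent $x,\bar x$. In particular $W_{pq}$ is projectively non-constant in $x$.

Now take values $x_0,x_1,x_2,x_3$ on a path joining opposite vertices of a cube. Six alternate flips of the two inner vertices carry the path around the cube and back. For fixed $x_0,x_3$ they compose to a birational map $H$ of the pair $(x_1,x_2)$. The path data are birationally equivalent to $u,u_1,u_2,u_3$, so $\Q$ is consistent if and only if $H$ is the identity (cf.\ \cite{pt}). By (\ref{zc}),
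\begin{equation}\label{phi}
\Phi\circ H=\Phi,\qquad \Phi(x_1,x_2)=L_r(x_2,x_3)L_q(x_1,x_2)L_p(x_0,x_1)\in PGL_2\subset\PP^3 .
\end{equation}

\subsection{Three types}
With $z=(x,y)$ and $z'=(x',y')$, we also write $f_p(z,z')$. This is a bilinear form in $(1,x,y,xy)$ and $(1,x',y',x'y')$, whose {\it rank} is at least two. A point $n\in\PP^1\times\PP^1$ is a {\it right null point} if $f_p(\cdot,n)\equiv0$, and a {\it left null point} if $f_p(n,\cdot)\equiv0$. There are at most two of each kind, because a line of null points would give a factor of $f_p$.

\begin{lemma}\label{l:types}
For any two proper polynomials $f_p,f_q$, one of the following holds.
\begin{itemize}
\item[(i)] For generic $x_0,x_2$ the three coefficients of $W_{pq}(x)$ are linearly independent, so that $W_{pq}$ parametrises a smooth conic.
\item[(ii)] A right null point of $f_p$ is a left null point of $f_q$.
\item[(iii)] The matrices $(\partial_{x'}L_p)L_p^{-1}$ and $L_q^{-1}\partial_xL_q$ lie in a constant two-dimensional commutative algebra $\al$ containing the identity.
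\end{itemize}
Moreover, (ii) holds exactly when $W_{pq}$ has a zero $x\in\PP^1$ for generic $x_0,x_2$.
\end{lemma}

{\it Proof.} If $W_{pq}(c)=0$, both factors have rank one at $c$, and the image of $L_p(x_0,c)$ is the kernel $e$ of $L_q(c,x_2)$. One factor involves only $x_0$ and the other only $x_2$, so $c$ and $e$ are constant. This is (ii) with $n=(c,e)$, and the converse is immediate.

After a translation of $x$ we may write
\[
W_{pq}(x)=L_q(0,x_2)(1+xP)(1+xR)L_p(x_0,0)
\]
with invertible outer factors and non-scalar $P(x_2)$, $R(x_0)$. If (i) fails, then either $P+R$ is scalar, or $(P-a)(R-a)=b$ for scalars $a,b$. If $b=0$, then $W_{pq}$ vanishes at $x=-1/a$. In the other cases $P$ and $R$ commute, so they generate the same algebra $\al$, which therefore depends on neither $x_0$ nor $x_2$. $\square$

We say that the BT has {\it conic} or {\it null} type if (i) or (ii) holds for generic $p,q$, and {\it commutative} type otherwise. Interchanging $u$ and $v$ may change the type, but it preserves the null type.

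\subsection{Special forms of the Lax matrix}
The invertible elements of an algebra $\al$ as above give a subgroup $T\subset PGL_2$ which lies on a line of $\PP^3$. It is conjugate to the scalings or to the translations, and every connected one-dimensional algebraic subgroup arises in this way. Hence {\it an irreducible curve in $PGL_2$ which is preserved by infinitely many left translations lies on a line}.

Call $L_p$ {\it split} if $L_p(x,x')\propto J_p(x')I_p(x)$. This is the case when $f_p$ has rank two.

\begin{lemma}\label{l:split}
(a) If $L_p$ is split for generic $p$, the type is not conic.

(b) If $(\partial_{x'}L_p)L_p^{-1}$ and $L_p^{-1}\partial_xL_p$ lie in $\al$, then $L_p$ is split, or it takes its values in a coset $C_pT$ where $C_p$ normalises $T$.

(c) For the commutative type, $L_p$ takes its values in such a coset, with $T$ independent of $p$.
\end{lemma}

{\it Proof.} (a) Relation (\ref{zc}) becomes
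\[
S(x_2)\,G(x)\,(I_pI_q^{-1})(x_0)\propto(I_pJ_q)(\bar x),\qquad S=J_p^{-1}J_q,\quad G=I_qJ_p .
\]
If $S$ were constant this would not involve $x_2$, so it would hold identically, contrary to (B). The right side stays on a fixed curve. Hence the infinitely many elements $S(x_2')^{-1}S(x_2)$ preserve the curve traced by $G$. So $G$, and with it $W_{pq}$, lies on a line.

(b) Since $L_p$ is affine in each argument, $L_p=t(x,x')\,C_p\,t'(x)$ with $t,t'\in\al$. The second hypothesis then gives $C_p^{-1}(t^{-1}\partial_xt)C_p\in\al$. If $t^{-1}\partial_xt$ is scalar, then $L_p$ is split. Otherwise $C_p$ normalises $\al$.

(c) The algebra in (iii) is determined by $p$ alone and by $q$ alone, so it is constant and (b) applies. In the split case take $J_p=tC_p$ and $I_p=t'$ in the proof of (a). Then $G$ traces $TC_p$, whose left stabiliser is $T$, while $S(x_2')^{-1}S(x_2)\in C_q^{-1}TC_q$. These two groups therefore coincide. $\square$

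\subsection{A discriminant}
Fix $z_0=(x_0,y_0)$ and $z_2=(x_2,y_2)$, and write
\[
f_p(z_0,z)=a_0+a_1x+a_2y+a_3xy,\qquad f_q(z,z_2)=b_0+b_1x+b_2y+b_3xy .
\]
Eliminating $y$ gives the equation $y_2=W_{pq}(x)\,y_0$, a quadratic in $x$ with discriminant
\begin{equation}\label{disc}
\Delta_{pq}(z_0,z_2)=(a_0b_3+a_3b_0-a_1b_2-a_2b_1)^2-4(a_0a_3-a_1a_2)(b_0b_3-b_1b_2).
\end{equation}

\begin{lemma}\label{l:disc}
If the type is not null, then $\Delta_{pq}/\Delta_{qp}$ is non-zero and independent of $z_0,z_2$.
\end{lemma}

{\it Proof.} As $W_{pq}$ has no zero, $x\mapsto W_{pq}(x)\,y_0$ has degree two for generic $y_0$, so $\Delta_{pq}\not\equiv0$. For the same reason, the factor of proportionality in (\ref{zc}), written in homogeneous coordinates, does not depend on $x$. The ratio of discriminants therefore depends only on $x_0,x_2$. But (\ref{disc}) is symmetric in the two fields, so the ratio also depends only on $y_0,y_2$. $\square$

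\section{Transformations of conic type}\label{s:conic}
Here we prove that {\it a BT of conic type connects consistent equations}. The method is to let the three parameters coalesce. For this we first show that the pair $f_p,f_p$ satisfies (i) of lemma \ref{l:types} for generic $p$, by excluding (ii) and (iii).

\subsection{Null points at equal parameters}
Suppose that $f_p$ has a two-sided null point $n_p=(c_p,e_p)$, with coordinates chosen to make it finite. By lemma \ref{l:split}(a) the rank is three, so there is no other null point. The point $n_p$ is not constant, because the type is not null.

Clearly $\Delta_{pq}(z_0,n_q)=0$, so $\Delta_{qp}(z_0,n_q)=0$ by lemma \ref{l:disc}. Place the origin at $n_q$ and use (\ref{disc}) with the forms $f_q(z_0,\cdot)$ and $f_p(\cdot,n_q)$. Then $a_0=0$, and $(a_1:a_2:a_3)$ is generic because the rank is three. The coefficients of $a_3^2,a_2^2,a_1^2$ give $b_0=b_1=b_2=0$. In the original coordinates,
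\begin{equation}\label{sing}
f_p(z,n_q)=k_{pq}(x-c_q)(y-e_q),\qquad k_{pq}\ne0 .
\end{equation}
Setting $z=n_p$ shows that one coordinate of $n_p$ is constant, say $c_p=c$. The left side of (\ref{sing}) is then affine in $e_q$, which takes infinitely many values. So $k_{pq}$ is independent of $q$, and (\ref{sing}) remains valid at $q=p$. There its left side vanishes, which is a contradiction.

\subsection{Commutativity at equal parameters}
Suppose that $f_p,f_p$ satisfies (iii). By lemma \ref{l:split}(a,b), $L_p\in C_pT_p$ where $C_p$ normalises $T_p$. Since $W_{pq}$ does not lie on a line, $T_p\neq T_q$. By (\ref{zc}), the sets $T_qC_qC_pT_p$ and $T_pC_pC_qT_q$ have the same closure. This closure has dimension at most two, and is invariant on both sides under the group generated by $T_p$ and $T_q$. That group is therefore the stabiliser of a point, say $\infty$, and it contains $C_qC_p$.

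It follows that $T_p$ and $T_q$ are groups of scalings about different centres, say $0$ and $1$. If $C_p$ and $C_q$ each exchanged the two fixed points of its group, we would have $C_qC_p\infty=C_q0\ne\infty$. So $C_p\in T_p$ and $C_q\in T_q$, and the two transformations are
\[
y'=\varphi_p(x,x')\,y,\qquad y'-1=\varphi_q(x,x')(y-1).
\]
Put $X=\varphi_p(x_0,x)$, $Z=\varphi_q(x,x_2)$, $\bar Z=\varphi_q(x_0,\bar x)$ and $\bar X=\varphi_p(\bar x,x_2)$. All four are M\"obius functions of $x$, and (\ref{zc}) gives
\[
\bar X-1=Z(X-1),\qquad 1/\bar Z-1=(1/Z-1)/X .
\]
In each product on the right a zero must cancel a pole. If the zero of $Z$ were the pole of $X$, the map $W_{pq}:y\mapsto ZXy+1-Z$ would lie on a line. Hence $X=1$ where $Z=\infty$, and $X=0$ where $Z=1$. These two values of $x$ are constant, since each is determined by $x_0$ alone and by $x_2$ alone.

Thus the curves $\varphi_p=1$, $\varphi_p=0$ and $\varphi_q=\infty$ in $\PP^1\times\PP^1$ are reducible. Exchanging $p$ and $q$ shows that $\varphi_p=\infty$ is reducible too. But reducibility of $\varphi_p=k$ is a quadratic condition on $k$, and it is non-trivial because $f_p$ is proper. It cannot have three roots.

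\subsection{Coalescence}
We now know that $W_{pp}$ parametrises a smooth conic $\Gamma(x_0,x_2)$. It follows that $\Phi$ has rank two when $p=q=r$. Otherwise its image would be a curve, equal to $L_p(x_2,x_3)\Gamma(x_0,x_2)$ for every generic $x_2$. Only finitely many left translations carry one conic to another, so $L_p(x_2',x_3)^{-1}L_p(x_2,x_3)$ would be projectively independent of $x_3$. Then $L_p$ would be split, contrary to lemma \ref{l:split}(a).

Choose a generic point $(p,q,r,x_0,\dots,x_3)$ subject to $p=q=r$. Near it there are linear functionals $\ell_0,\ell_1,\ell_2$, depending holomorphically on the data, which are dual to the coefficients of $1,\bar x,\bar x^2$ in $W_{qp}(\bar x)$. By (\ref{zc}) the flip is
\[
\bar x=\ell_1(W_{pq}(x))/\ell_0(W_{pq}(x)).
\]
This is holomorphic, and is the identity when $p=q$. The same applies to all six flips. So $H$ extends holomorphically to a neighbourhood of the chosen point, and is the identity at equal parameters.

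Since $\Phi$ has rank two, it is injective on a fixed neighbourhood of $(x_1,x_2)$ for all nearby values of the other data. By (\ref{phi}), $H$ is the identity on an open set of parameters and variables, and hence identically.

\section{Transformations of null type}\label{s:null}
Here we prove that {\it a BT of null type connects consistent equations, unless it is E1, E2 or E3}.

For generic $q$, one of the left null points of $f_q$ is a right null point of every $f_p$. At most two points have the latter property, so one of them is a two-sided null point of every $f_p$. Move it to $(\infty,\infty)$. Then $f_p$ is a bilinear form in $(1,x,y)$ and $(1,x',y')$, of rank two or three, and we regard $z,z'$ as points of the projective plane. Let $V$ and $V^*$ be the points at infinity on the vertical lines $x=\mathrm{const}$ and the horizontal lines $y=\mathrm{const}$.

\subsection{An invariant line}
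The matrix $W_{pq}$ now has degree one in $x$, so the entries of $\Phi$ are forms of bidegree $(1,1)$. On the irreducible $(1,1)$-curve $\Q_{pq}(x_0,x_1,\bar x,x_2)=0$ with fixed $\bar x$, we have $\Phi=L_r(x_2,x_3)L_p(\bar x,x_2)L_q(x_0,\bar x)$. This has degree one rather than two, so the entries of $\Phi$ have a common zero. Projection from that zero maps $\PP^1\times\PP^1$ birationally to a plane, and $\Phi$ is this projection followed by a linear map. If $\Phi$ has rank two it is therefore generically injective, and (\ref{phi}) gives consistency.

We may thus assume that $\Phi$ has rank one, both before and after interchanging $u$ and $v$. Write $\partial_xW_{pq}=L_q\,\xi\,L_p$. The matrix $\xi$ is not scalar; let $E_{pq}(x_0,x,x_2)$ be its set of eigenlines, regarded as points on the vertical line at $x$. The two partial derivatives of $\Phi$ are proportional, so
\[
L_q(x_1,x_2)\,E_{pq}(x_0,x_1,x_2)=E_{qr}(x_1,x_2,x_3).
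\]
The right side is free of $p,x_0$, and the left side is free of $r,x_3$. Hence $E$ depends only on its middle argument, and
\begin{equation}\label{inv}
L_p(x,x')\,E(x)=E(x').
\end{equation}

The set $E(x)$ can be found geometrically. As $y_0$ varies, the lines $f_p(z_0,\cdot)=0$ form a pencil with centre $A_p(x_0)\neq V$. As $y_2$ varies, the lines $f_q(\cdot,z_2)=0$ form a pencil with centre $B_q(x_2)\ne V$. The map $W_{pq}(x)$ matches those lines of the two pencils which meet on the vertical line at $x$. It depends on $x$, so the centres are distinct. The lines whose partners do not move with $x$ are exactly $A_pV$ and $A_pB_q$. Thus $E(x)$ consists of $V$ and the point where the line $A_pB_q$ meets the vertical at $x$.

It follows that {\it all the points $A_p(x_0)$ and $B_q(x_2)$ lie on one fixed line $K$}. If $A_pB_q$ misses $V$, this is because $E$ determines it. Otherwise it equals both $A_p(x_0)V$ and $B_q(x_2)V$, and is again constant. Interchanging the fields gives a line $K^*$ in the same way.

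\subsection{Rank three}
In this case $A_p(x_0)$ sweeps out the line $f_p(V,\cdot)=0$, and $B_p(x_2)$ sweeps out $f_p(\cdot,V)=0$. Write the equations of $K$ and $K^*$ as $K(z)=k_0+k_1x+k_2y$ and $K^*(z)=l_0+l_1x+l_2y$. Then, with non-zero factors,
\begin{equation}\label{grad}
\partial_yf_p\propto K(z'),\quad \partial_{y'}f_p\propto K(z),\quad
\partial_xf_p\propto K^*(z'),\quad \partial_{x'}f_p\propto K^*(z).
\end{equation}
The coefficient of $xy'$ shows that $k_1=0$ if and only if $l_2=0$. There are three cases.

If $k_1=l_2=0$, translations give $K\in\{1,y\}$ and $K^*\in\{1,x\}$. As the rank is three, these are not both $1$. By (\ref{grad}), $f_p$ is E2 or E3, up to interchange of the fields.

If $k_1l_2\ne0$ and $k_2=l_1=0$, translations give the relation $xy'=\mu_pyx'+a_p$. In the variables $1/x$ and $y/x$ this is E2 with $b=0$. So $1/u$ satisfies a gauge transform of $H3^0$, as shown in section \ref{s:e2}.

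In the remaining case $k_1l_2\neq0$, and after interchanging the fields if necessary we may take $k_2=1$. Normalise the coefficient of $yy'$ to one. The factors in (\ref{grad}) are then $1,1,k_1/l_2,k_1/l_2$, so
\[
f_p=K(z)K(z')-N(x,x')-c_p,
\]
where $N$ is symmetric, non-constant and independent of $p$. By an affine change of $x$ we may take $N=xx'$ or $N=x+x'$. The compatibility constraint is
\[
(N(u,u_1)+c_p)(N(u_2,u_{12})+c_p)=(N(u,u_2)+c_q)(N(u_1,u_{12})+c_q),
\]
which is $H3^1$ or $H2$ respectively.

\subsection{Rank two}
Now $A_p$ and $B_p$ are the right and left kernels of the form, so $K=K^*=A_pB_q$. The equation $f_p=0$ says that a certain projectivity $\pi_p$ sends the line $B_pz$ to the line $A_pz'$. By (\ref{inv}) and its counterpart for the other field,
\[
\pi_p\{B_pV,K\}=\{A_pV,K\},\qquad \pi_p\{B_pV^*,K\}=\{A_pV^*,K\}.
\]
Suppose $\pi_pK\ne K$. Then $\pi_pK$ and $\pi_p^{-1}K$ both contain $V$ and $V^*$, so both are the line at infinity. This would make $A_p$ and $B_q$ the same point of $K$. Hence $\pi_pK=K$ and $\pi_p(B_pV)=A_pV$.

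If $K$ is the line at infinity, $f_p$ is E1. Otherwise, interchanging the fields if necessary, we may assume $V\notin K$. Let $D_p(x)=0$ and $N_p(x)=0$ be suitably normalised equations of $B_pV$ and $A_pV$. Then
\[
f_p=K(z')D_p(x)-K(z)N_p(x'),
\]
and the compatibility constraint is the consistent equation (\ref{hiet}).

\section{Transformations of commutative type}\label{s:comm}
There remain the BTs which have commutative type both before and after interchanging $u$ and $v$. We prove that {\it these connect consistent equations, unless the BT is E4}.

Apply lemma \ref{l:split}(c) to both fields. In suitable constant coordinates, $f_p=0$ is a M\"obius relation between
\[
X\in\{x'/x,\ xx',\ x'-\lambda_px\}\qquad\text{and}\qquad Y\in\{y'/y,\ yy',\ y'-\mu_py\}.
\]
The entries E1--E3 have null type and are excluded. Below, a factor of the compatibility constraint is named by the equation it defines.

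\subsection{One field additive}
Let $Y=y'-\mu_py$. For fixed $u,u_{12},v$, the value $v_{12}$ computed through $u_1$ is a rational function of $u_1$ of degree two. By (\ref{zc}), its critical values are unchanged by $p\leftrightarrow q$. We write $h_p(y)=\mu_py+b_p$.

Suppose first that $X=x'/x$ and that $Y$ has its pole at $X=0$ or $\infty$. After inverting $x$ if necessary, $y'=h_p(y)+a_px'/x$. The critical values are $h_qh_p(v)\pm2\sqrt{\mu_qa_pa_qu_{12}/u}$. So $\mu$ is constant and the $h_p$ commute. The constraint becomes
\[
(a_pu_1-a_qu_2)(uu_{12}-\mu u_1u_2)=0,
\]
whose only proper factor appears in (\ref{elem}).

In all other cases the relation can be written
\[
y'=h_p(y)+a_p[g_p(x),x'],
\]
with one of the two conventions
\[
\begin{aligned}
\nu&=0:& [x,x']&=1/(x'-x),& g_p(x)&=\lambda_px+\beta_p,\\
\nu&=1:& [x,x']&=(x'+x)/(x'-x),& g_p(x)&=\beta_px^{\lambda_p},\quad\lambda_p=\pm1 .
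\end{aligned}
\]
In both conventions $[g_px,g_px']=\lambda_p^{-1}[x,x']$ and
\[
([w,x]-[w,t])([x,t]-[w,t])=[w,t]^2-\nu .
\]
Put $\kappa_p=\lambda_p\mu_p$, $w=g_qg_p(u)$, $x=g_q(u_1)$, $t=u_{12}$, $\sigma=[w,t]$ and $\eta=[w,x]-\sigma$. Then
\[
v_{12}=h_qh_p(v)+(\kappa_qa_p+a_q)\sigma+\kappa_qa_p\eta+a_q(\sigma^2-\nu)/\eta .
\]
The squared difference of the critical values is $16\kappa_qa_pa_q(\sigma^2-\nu)$. It has a pole at $t=w$, so the $g_p$ commute and $\kappa$ is constant. The sum of the critical values then shows that the $h_p$ commute and that $(\kappa-1)(a_p-a_q)=0$.

Suppose $\kappa\ne1$, so that $a$ is constant. With $\bar x=g_p(u_2)$ the constraint is
\[
(x-\bar x)\big(\kappa w^\nu(t-x)(t-\bar x)-t^\nu(x-w)(\bar x-w)\big)=0 .
\]
The second factor is quadratic in $t$. A proper divisor would leave a cofactor $t-t_0(w)$. But vanishing at $t=t_0$ for all $x,\bar x$ forces $t_0=w$ and $\kappa=1$. So this case gives no BT.

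Hence $\kappa=1$. Gauge transformations by the $g_p$ and $h_p$ reduce the relation to $y'-y=a_p[x,x']$. Eliminating $u$ now gives
\[
(v-v_1-v_2+v_{12})\cdot Q1^\nu=0,
\]
with parameters $a_p,a_q$. Both factors are consistent. Both admit the $h_p$ as symmetries, since $\mu_p=\pm1$ when $\nu=1$. So $\Q^*$ is consistent.

\subsection{Both fields multiplicative}
Write $Y=(a_pX+b_p)/(c_pX+d_p)$. Up to interchange of the fields there are three cases.

{\it $X=x'/x$ and $Y=y'/y$.} If a coefficient vanishes, inversions give $Y\propto X-\alpha_p$. The constraint is then $(uu_{12}-u_1u_2)(\alpha_qu_1-\alpha_pu_2)=0$. Otherwise a gauge transformation by scalings gives $Y\propto(X-\alpha_p)/(X-1/\alpha_p)$, and the constraint is
\begin{equation}\label{q3}
(uu_{12}-u_1u_2)\cdot Q3^0=0
\end{equation}
with parameters $\alpha_p,\alpha_q$. Every proper factor is consistent.

{\it $X=xx'$ and $Y=yy'$.} No coefficient vanishes, since otherwise inversions would give E3. The matrix $W_{pq}$ is diagonal, and its entries have discriminants
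\[
(c_pb_qx_0-d_pa_qx_2)^2,\qquad (a_pd_qx_0-b_pc_qx_2)^2 .
\]
These are special values of $\Delta_{pq}$. Lemma \ref{l:disc} gives $(a_pd_q)^4=(a_qd_p)^4$ and $(b_pc_q)^4=(b_qc_p)^4$, so $a/d$ and $b/c$ are constant. Constant scalings of $x$ and $y$ give $Y=(a_pX+b_p)/(b_pX+a_p)$. This relation is invariant under $(X,Y)\to(1/X,1/Y)$, so the constraint is (\ref{q3}) with $u_1,u_2$ inverted. Its factors $uu_1u_2u_{12}-1$ and $A2$ are both consistent.

{\it $X=xx'$ and $Y=y'/y$.} The diagonal entries of $W_{pq}$ now have discriminants
\[
(a_pb_qx_0-b_pa_qx_2)^2,\qquad (c_pd_qx_0-d_pc_qx_2)^2 .
\]
By lemma \ref{l:disc} the ratios $a:b$ and $c:d$ are constant, so $Y=k_p(aX+b)/(cX+d)$. Put $(aX+b)(cX+d)=e_2X^2+e_1X+e_0$. The constraint is
\[
(u_1-u_2)\big[(u+u_{12})(e_2uu_1u_2u_{12}+e_0)+e_1uu_{12}(u_1+u_2)\big]=0 .
\]
A proper divisor of the bracket leaves a cofactor depending only on $u,u_{12}$. If $e_0e_1e_2\ne0$, the bracket has no such factor and is quadratic in $u$, so there is no BT. If $e_1=0$, the proper factor appears in (\ref{elem}). Otherwise we may invert $x$ to make $e_2=0$, and a proper factor then requires $e_0\ne0$. Scaling $x$, and inverting $y$ if necessary, gives E4.

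This proves the first assertion of theorem \ref{t1}.

\section{Auto-B\"acklund transformations}\label{s:auto}
We now verify the conditions in table \ref{tab}. For each entry we also show that, when the condition fails, no constant M\"obius transformation carries $\Q$ to $\Q^*$. This completes the proofs of both theorems. To compare equations we use the edge biquadratic of \cite{abs1,abs2},
\[
\mathcal{H}(u,u_1)=\partial_{u_2}\Q\;\partial_{u_{12}}\Q-\Q\;\partial_{u_2}\partial_{u_{12}}\Q,
\]
whose zero set in $\PP^1\times\PP^1$ is M\"obius covariant. Coefficients evaluated at $p,q,r$ are given the indices $1,2,3$, and sums are cyclic.

\subsection{The entry E1}
Let $S_i$ be the shift operators, $P_i=\alpha_i+\alpha_i'S_i$ and $R_i=\beta_i+\beta_i'S_i$. Then
\[
\Q_{12}=R_2(P_1u+\gamma_1)-R_1(P_2u+\gamma_2),\qquad \Q^*_{12}=P_2(R_1v+\gamma_1)-P_1(R_2v+\gamma_2).
\]
We have the identities $\sum R_3\Q_{12}=0$ and $\sum P_3\Q_{12}=\theta$, where up to sign $\theta$ is the determinant with rows $(\alpha_i+\alpha_i',\beta_i+\beta_i',\gamma_i)$. When the three equations at the origin hold, the vector $F=(S_1\Q_{23},S_2\Q_{31},S_3\Q_{12})$ therefore satisfies $\beta'\cdot F=0$ and $\alpha'\cdot F=\theta$.

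If $\theta\neq0$, then $F$ cannot vanish. If $\theta=0$, then $F$ is a multiple of $\alpha'\times\beta'$. The components of this vector are the coefficients of $u_{123}$ in $F$, which are non-zero. So the components of $F$ vanish together, and consistency is equivalent to $\theta=0$.

The biquadratics of both equations vanish only at infinity, so a M\"obius transformation between them is affine and can be absorbed into the coefficients. Comparing constant terms then shows that $\alpha+\alpha'+\beta+\beta'$ and $\gamma$ are dependent, so $\theta=0$.

\subsection{The entry E2}\label{s:e2}
With $k_{ij}=(1-\mu_i)b_j-(1-\mu_j)b_i$, the equations are
\begin{gather*}
u_{12}(a_2u_1-a_1u_2)+u(\mu_2a_1u_1-\mu_1a_2u_2)+k_{12}=0,\\
a_2^2(v_1-\mu_1v-b_1)(v_{12}-\mu_1v_2-b_1)=a_1^2(v_2-\mu_2v-b_2)(v_{12}-\mu_2v_1-b_2).
\end{gather*}
If $1-\mu$ and $b$ are dependent, then $k_{ij}=0$. The gauge transformation by the scalings $\sqrt{-\mu_i}$ turns the first equation into $H3^0$. If $\mu=-1$ and $1,a^2,b$ are dependent, that equation is $H3^\delta$ or $H1$.

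Conversely, let $k_{ij}\ne0$ and take $u=0$, $u_i=a_iw_i$. The face at $u_1$ gives
\[
u_{123}=a_1a_2a_3\,\frac{k_{23}(w_1-w_2)(w_1-w_3)-\mu_3k_{12}w_1(w_1-w_3)-\mu_2k_{31}w_1(w_1-w_2)}{a_3^2k_{12}(w_1-w_3)+a_2^2k_{31}(w_1-w_2)} .
\]
Setting $w_1=0$ shows that the fraction is in lowest terms. Consistency requires it to be cyclically symmetric. The term in $w_1^2$ must then vanish, which leaves the numerator $k_{23}w_2w_3-\mu_2k_{31}w_3w_1-\mu_3k_{12}w_1w_2$. Its cyclic image has the same term in $w_1w_2$, so the two are equal and $\mu=-1$. The denominators then give $\sum a_1^2k_{23}=0$, which says that $1,a^2,b$ are dependent.

With $d=\mu_2a_1^2-\mu_1a_2^2$ and $Y=v_1-\mu_1v-b_1$, the biquadratics are
\[
\mathcal{H}=d\,uu_1+a_1k_{12},\qquad \mathcal{H}^*\propto Y(d\,Y+a_1^2k_{12}).
\]
If $k_{12}\ne0$, the second has one more irreducible factor of bidegree $(1,1)$ than the first. So the equations are not equivalent.

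\subsection{The entry E3}
Here $a\neq0$ because $f_p$ is proper, and $b\ne0$ by (B). The equation in $u$ is
\[
(a_1uu_1+b_1)(a_1u_2u_{12}+b_1)=(a_2uu_2+b_2)(a_2u_1u_{12}+b_2).
\]
The equation in $v$ follows from $(a,b)\to(1/a,-b/a)$.

Suppose that $1,a^2,b^2$ are dependent. If $a$, $b$ or $b/a$ is constant, we obtain $H3^\delta$ for $u$, $1/u$ or $1/v$ respectively. Otherwise scalings give $b^2-a^2=1$, and $u$ satisfies $A2$ with parameter $-b/a$.

Suppose instead that they are independent. Put $m_{ij}=b_i^2-b_j^2$, so that $\theta=\sum a_1^2m_{23}\ne0$. For $u=0$ and $u_i=a_ib_iw_i$, the face at $u_1$ gives
\[
u_{123}=-\frac{a_1a_2a_3b_1b_2b_3\sum m_{12}w_1w_2}{\big(\sum a_1^2b_1^2m_{23}w_1\big)-\theta\,b_1^2w_1}.
\]
This is not cyclically symmetric, so the equation is inconsistent.

In this case the zero sets of $\mathcal{H}$ and $\mathcal{H}^*$ are
\[
uu_1\in\{-b_1/a_1,\ \chi\},\qquad vv_1\in\{b_1,\ a_1\chi+b_1\},\qquad
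\chi=-\frac{a_1(b_1^2-b_2^2)}{b_1(a_1^2-a_2^2)} .
\]
The points $(a^2,b^2)$ are not collinear, so $\chi$ takes infinitely many values as $q$ varies. Each pair of curves meets at $(0,\infty)$ and $(\infty,0)$. An equivalence would therefore preserve $\{0,\infty\}$, and would act as $vv_1=k(uu_1)^{\pm1}$. It would match the two moving curves, giving $a_1\chi+b_1=k\chi^{\pm1}$ identically in $\chi$. This is impossible because $a_1b_1\ne0$.

\subsection{The entry E4}
Inconsistency was shown in section \ref{s:res}. Set all four variables equal to $w$ in (\ref{hirota}), and regard the results as quartic forms. The first is $2w(1-w^2)$, with the four distinct roots $0,\pm1,\infty$. The second is a multiple of $w^2$. So the equations are not equivalent.

\section{Discussion}
Every entry of table \ref{tab} has the separated form $\varphi(u,u_1)=\psi(v,v_1)$. So if $f_p=0$ cannot be written in this form, the equations it connects are consistent. In this case a computation on one quadrilateral replaces the computation on the cube.

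Theorem \ref{t2} fails without condition (B). The relation $uv_1=u_1v$ says only that $v/u$ is constant, and so it preserves every homogeneous equation (cf.\ \cite{hv}). One such equation is the second of (\ref{hirota}), which is inconsistent.

Some regularity in the parameters is also needed. The relation $(u_1-u)(v_1-v)=p$ is an auto-BT both for $Q1^0$ and for $u+u_{12}=u_1+u_2$ \cite{hv,zz}. Assign the linear equation to the pair $p,q$, and $Q1^0$ to the other two pairs. For $u=0$ and $u_3=\infty$, the faces at $u_1$ and $u_2$ give values of $u_{123}$ which differ by $(qu_1^2-pu_2^2)/(qu_1+pu_2)$. Holomorphic dependence on a connected parameter space rules out such mixing of factors.

\section{Concluding remarks}
A scalar multi-affine BT, with the same dependence on the lattice parameter in each direction, forces the equations it connects to be multidimensionally consistent, apart from the cases in table \ref{tab}. In each inconsistent case the two equations are inequivalent, which proves the conjecture of \cite{atk}.

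The proof relies on the Lax matrices having size two and being affine in each field. It does not cover multi-quadratic equations or multi-component systems, such as the Boussinesq systems treated in \cite{atk}.

\end{document}
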